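\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Local and global spectra of Gaussian states: infinitely many modes, a single active gate, and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conditions linking the global spectrum of a Gaussian state to the spectra of its modes are extended to countably many modes. Every compatible pair of spectra can be realized from a product thermal state by passive optics and a single active two-mode gate. Thus two single-mode squeezers suffice for any number of modes, and one does not in general. For $n$ modes our circuit has at most $n-1$ gates, which is optimal, and depth at most $\lceil\log_2n\rceil+3$, which is optimal to within three layers. We also find the dimension of the set of $n$-mode states with given spectra, and so list all cases in which the spectra determine the state.
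\end{abstract}
\maketitle

The quantum marginal problem concerns the constraints that the spectrum of a multipartite state places on the spectra of its parts\,\cite{higuchi,klyachko}. For Gaussian states of finitely many modes, with one mode per party, it was solved by Eisert, Tyc, Rudolph and Sanders\,\cite{eisert}, following work of Hiroshima\,\cite{hiroshima} and the solution for pure three-mode states\,\cite{adesso}. Ivan and Simon\,\cite{ivan} built a solution from $n-1$ two-mode transformations, all of which may involve squeezing, and showed that for two modes the solution is unique. Related majorization theorems and their equality cases appear in Refs.\,\cite{bhatia,mishra}. We strengthen the theorem in three directions: {\em the number of modes may be infinite, one active gate always suffices, and uniqueness is decided for every finite $n$ and all spectra}.

Let $\hat\rho$ be a zero-mean Gaussian state of $n$ modes. Its covariance matrix $V$ is made of $2\times2$ blocks $V_{jk}$. The vacuum has $V=1$, and the symplectic form is $\Omega=\bigoplus_j i\sigma_2$. The {\em local spectral parameters} are $m_j=\sqrt{\det V_{jj}}$. The {\em global spectral parameters} $\kappa_j\ge1$ are the positive eigenvalues of $iV^{1/2}\Omega V^{1/2}$. Equivalently, $V=SV^{(0)}S^T$ with $S\in Sp(2n,R)$ and
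\[
V^{(0)}={\rm diag}(\kappa_1,\kappa_1;\,\kappa_2,\kappa_2;\,\cdots).
\]
The nonzero eigenvalues of $\hat\rho$, divided by the largest one, are the products of powers of the numbers $(\kappa_j-1)/(\kappa_j+1)$. So the nonzero spectrum of $\hat\rho$ and the parameters $\kappa_j>1$ determine each other. The same holds for each reduced state and its $m_j$.

For $n=\infty$, a Gaussian state means a density operator on Fock space with a Gaussian characteristic function. Bhat, John and Srinivasan\,\cite{bhat} showed that for such a state $V-1$ is Hilbert-Schmidt and $\Omega V\Omega^TV-1$ is trace class. They also showed that $\hat\rho$ is unitarily equivalent to a product of vacua and thermal states with $\sum_j(\kappa_j-1)<\infty$. In this case $\kappa$ and $m$ list the parameters that exceed $1$, followed by $1$'s if there are only finitely many.

To accommodate $n=\infty$ we write both lists in {\em nonincreasing} order, opposite to Refs.\,\cite{eisert,ivan}. Define the {\em slacks}
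\begin{equation}
\Delta_k=\sum_{j\ge k}(m_j-\kappa_j)\quad(k\ge1),\qquad
\Delta_0=\Delta_2-(m_1-\kappa_1).
\end{equation}
Empty sums vanish, and $\Delta_0+\Delta_1=2\Delta_2$.

A {\em gate} is a canonical transformation of two modes. A canonical transformation is {\em passive} if it is orthogonal, and {\em active} otherwise. The {\em depth} of a circuit is its number of layers, where the gates in a layer act on disjoint pairs of modes. Any pair of modes may be coupled, and no ancillas or measurements are used.

{\em Theorem}: Let $2\le n\le\infty$. Let $\kappa$ and $m$ be nonincreasing lists of $n$ numbers $\ge1$, with $\sum_j(\kappa_j-1)<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] The lists are compatible, that is, they are the global and local spectral parameters of a Gaussian state.
\item[(b)] $\sum_j(m_j-1)<\infty$, and $\Delta_k\ge0$ for all $k\ge0$.
\item[(c)] A state with these parameters can be obtained from $V^{(0)}$ by passive transformations and at most one active gate.
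\end{itemize}
For finite $n$ the transformation in (c) can be taken to be a circuit of at most $n-1$ gates and depth at most $\lceil\log_2n\rceil+3$, in which all gates but at most one are beam splitters.

{\em Remarks}: For finite $n$ the equivalence of (a) and (b) is the theorem of Refs.\,\cite{eisert,ivan}. We call it the {\em finite theorem} and use it freely.

By the Bloch-Messiah decomposition\,\cite{braunstein}, a gate consists of two single-mode squeezers placed between passive transformations. So (c) says that two squeezers reach all compatible spectra. In comparison, for $\kappa=(1,\cdots,1)$ and $m=(n,2,\cdots,2)$ the procedure of Ref.\,\cite{ivan} applies $n-1$ two-mode squeezers one after another. We show after the proof that one single-mode squeezer is not enough for any $n\ge3$, and that some spectra require $n-1$ gates and depth $\lceil\log_2n\rceil$.

The reduced states produced in (c) have the prescribed spectra but may be squeezed. If the standard form $V_{jj}=m_j1$ is wanted, we shall see that a second active gate suffices.

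For $n=\infty$ the global data are the nonzero eigenvalues of $\hat\rho$, and the number of normal modes in the vacuum is not prescribed. Prescribing it leads to a different question, the analogue of the kernel problem for the Schur-Horn theorem\,\cite{bownik}, which we do not treat.

{\em Two modes and trees of beam splitters}: Call a mode {\em thermal with value $y$} if its diagonal block is $y\,1$. By the finite theorem for two modes, a gate can take two uncorrelated thermal modes with values $y,y'$ to thermal modes with values $z,z'$ iff
\begin{equation}\label{two}
z+z'\ge y+y',\qquad |z-z'|\le|y-y'|.
\end{equation}
A beam splitter of transmittivity $c\in[0,1]$ acts on the diagonal blocks $A,B$ of two uncorrelated modes by
\begin{equation}\label{bs}
(A,B)\to\big(cA+(1-c)B,\;(1-c)A+cB\big).
\end{equation}
For thermal values $y\ge y'$, it can therefore {\em transfer} any amount between $0$ and $y-y'$ from the first mode to the second, leaving both thermal. Suppose we start from a product state and the gates are the edges of a forest on the set of modes, each edge used once. Then every gate meets two uncorrelated modes, whatever the order of the gates.

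We need the following networks on modes $0,1,\cdots,d$. Split the set of modes into two nonempty parts, split each part again, and continue down to singletons. The {\em leader} of a set is its smallest label. Write each split as $X=L\cup R$, where $L$ contains the leader $\ell$ of $X$, and let $r$ be the leader of $R$. Associate with this split a beam splitter on $(\ell,r)$ of transmittivity $c_X$, applied before those of $L$ and $R$. When it acts, all modes of $X$ other than $\ell$ are still untouched. We call this network a {\em splitting tree}. It has $d$ gates, and balanced splits give depth $\lceil\log_2(d+1)\rceil$.

{\em Lemma}: Let the modes $0,\cdots,d$ be mutually uncorrelated and thermal, with values $y_j\ge1$. Fix any splitting tree and targets $z_0,\cdots,z_d$.
\begin{itemize}
\item[(i)] Suppose $\sum y_j=\sum z_j$. Suppose also that $z_0\ge\cdots\ge z_d$ and $y_j\le z_j$ for $j\ge1$, or that all these inequalities are reversed. Then suitable transmittivities make the modes thermal with values $z_j$.
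\item[(ii)] Suppose $\sum y_j\le\sum z_j$, $y_0\ge z_0\ge\cdots\ge z_d$, and $y_j<z_j$ for $j\ge1$. Then a suitable single-mode squeezer on mode $0$, followed by the tree with suitable transmittivities, gives local spectral parameters $z_j$.
\end{itemize}

{\em Proof of Lemma}: For (i) we maintain the property that, when a set $X$ is reached, the values in $X$ add up to $\sum_{j\in X}z_j$. Its leader then has value $z_\ell+\sum_{j\in X,\,j\ne\ell}(z_j-y_j)$. Put $e=\sum_{j\in R}(z_j-y_j)$. In the first case $e\ge0$, and the value of $\ell$ is at least $z_\ell+e\ge y_r+e$. So $e$ can be transferred from $\ell$ to $r$, which establishes the property for $L$ and $R$. In the reversed case $e\le0$, the value of $\ell$ is at most $y_r-|e|$, and we transfer $|e|$ from $r$ to $\ell$. For singletons the property is the claim.

For (ii), squeeze mode $0$ to $y_0\,{\rm diag}(e^s,e^{-s})$ with $0\le s\le s_*$, where $\cosh s_*=(d+1)y_0$. The local parameters $\tilde z_j$ at the output are continuous in $s$ and the $c_X$. Put
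\[
G_X=\sum_{j\in X}(\tilde z_j-z_j),
\]
and write $G$ when $X$ is the whole set. We make three observations about the boundary of the parameter box.

First, if $s=0$ all modes stay thermal and the sum of their values is conserved. Hence $G\le0$.

Second, if $c_X=1$ then only thermal modes enter the part of the tree belonging to $R$, so $G_R=\sum_{j\in R}(y_j-z_j)<0$. If $c_X=0$ then $\ell$ leaves the gate thermal with value $y_r<z_r\le z_\ell$, and $G_L<0$ in the same way.

Third, if $s=s_*$ then $\tilde z_j\ge z_j$ for some $j$. Indeed, the tree applies the same real orthogonal matrix $O$ to the positions and to the momenta. Choose $j$ with $t=O_{j0}^2\ge1/(d+1)$. The output block of mode $j$ is $ty_0\,{\rm diag}(e^{s_*},e^{-s_*})+u\,1$, where $u=\sum_{k\ge1}O_{jk}^2y_k\ge1-t$. Therefore
\[
\tilde z_j^{\,2}\ge t^2y_0^2+2t(1-t)y_0\cosh s_*\ge y_0^2\,[\,t^2+2(1-t)\,]\ge y_0^2\ge z_j^2.
\]

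Now consider the continuous map of the parameter box into itself given by
\[
s\to s-G,\qquad c_X\to c_X+G_R-G_L,
\]
each coordinate being truncated to its interval. Such adjustment maps are familiar from existence proofs for equilibria\,\cite{nash}. By Brouwer's theorem the map has a fixed point.

At this point $G_R>G_L$ forces $c_X=1$, and hence $G_R<0$. Likewise $G_L>G_R$ forces $c_X=0$, and hence $G_L<0$. So at every split $G_L$ and $G_R$ are either equal or both negative. Since $G_X=G_L+G_R$, both vanish if $G_X=0$, and both are negative if $G_X<0$.

If $G>0$, then $s=0$, contrary to the first observation. If $G<0$, then $s=s_*$, and descending the tree gives $\tilde z_j<z_j$ for every $j$, contrary to the third. Thus $G=0$, and descending the tree gives $\tilde z_j=z_j$ for every $j$. This proves the Lemma.

Part (i) is a parallel form of the plane rotations used for the Schur-Horn theorem\,\cite{chan} and in Ref.\,\cite{ivan}. Part (ii) is what saves active gates. A beam splitter conserves the sum of the local parameters of uncorrelated thermal inputs, but it can increase this sum if one input is squeezed. A single squeezed mode can thus supply the excess needed by a whole tree.

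{\em The set of all solutions}: Let $2\le n<\infty$, and let $\kappa,m$ be compatible. Denote by ${\cal M}$ the set of covariance matrices with global parameters $\kappa$ and $\sqrt{\det V_{jj}}=m_j$ for each $j$, modulo local canonical transformations. Equivalently, ${\cal M}$ is the set of solutions with $V_{jj}=m_j1$, modulo local rotations. It is compact and semialgebraic, so it has a well-defined dimension.

Cut the list $1,\cdots,n$ just before each $k\ge2$ with $\Delta_k=0$, and call the pieces {\em clusters}. The cluster containing mode $1$ is of type I if $\Delta_1=0$, of type II if $\Delta_1>0=\Delta_0$, and of type III if $\Delta_0,\Delta_1>0$. All other clusters are of type I. For a cluster of $b$ modes, let $Q$ count the ordered pairs $(i,j)$ in it with $\kappa_i=\kappa_j$, including those with $i=j$. Let $Q'$ count such pairs with $i,j\ne1$.

{\em Proposition}: The space ${\cal M}$ is connected. Its dimension is the sum over the clusters of
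\begin{equation}\label{dim}
\begin{array}{ll}
b^2-Q-2(b-1)&\quad\mbox{for type I},\\
(b-1)^2-Q'&\quad\mbox{for type II},\\
2b^2-3b-Q&\quad\mbox{for type III}.
\end{array}
\end{equation}
The spectra determine the state, modulo local canonical transformations, iff all of the following hold.
\begin{itemize}
\item In each cluster of type I, all the $\kappa_j$ but at most one are equal.
\item In a cluster of type II, $\kappa_2=\cdots=\kappa_b$.
\item A cluster of type III has $b=2$, or has $b=3$ and $\kappa_1=\kappa_2=\kappa_3$.
\end{itemize}

This list contains the known uniqueness of two-mode states\,\cite{ivan} and of pure three-mode states\,\cite{adesso}. When $\Delta_0,\cdots,\Delta_n$ are all positive, these two cases, and the second with $V$ multiplied by a constant, are the only ones. For generic mixed or pure spectra, (\ref{dim}) gives $2n(n-2)$ or $n(n-3)$, as expected from counting the parameters of standard forms\,\cite{serafini}.

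{\em Proof of Proposition}: We first find what a vanishing slack implies. For $\Delta_1=0$, compare Ref.\,\cite{mishra}. Each slack has the form $\sum_jh_j(m_j-\kappa_j)$, with $h=(0,\cdots,0,1,\cdots,1)$ or $h=(-1,1,\cdots,1)$. Put $H=\bigoplus_jh_j1$. Since $h$ is nondecreasing, rearrangement and the finite theorem give
\[
\sum_jh_j\sqrt{\det V_{jj}}\ge\sum_jh_j\kappa_j
\]
on the entire symplectic orbit ${\cal O}$ of $V^{(0)}$.

If the slack vanishes, a solution $V$ in standard form minimizes the left side over ${\cal O}$. Vary $V$ by the congruence $e^{t\Omega A}$, with $A$ real symmetric. The derivative at $t=0$ is ${\rm tr}(VH\Omega A)$, and it vanishes for every $A$. So $VH\Omega$ is antisymmetric, which means
\begin{equation}\label{comm}
[\,V,\Omega H\,]=0.
\end{equation}

Suppose $\Delta_k=0$ with $2\le k\le n$. Then $V$ commutes with $(\Omega H)^2=-H$, so $V=V'\oplus V''$ with $V''$ on the modes $j\ge k$. Moreover $V''$ commutes with $\Omega$. It thus represents a hermitian matrix whose eigenvalues are its global parameters. These are $n-k+1$ of the $\kappa_j$, and their sum is $\sum_{j\ge k}m_j=\sum_{j\ge k}\kappa_j$, so they are $\kappa_k,\cdots,\kappa_n$. Conversely, a direct sum of solutions for the two parts is a solution.

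It follows that ${\cal M}$ is the product of the spaces belonging to the clusters. A one-mode cluster contributes a point. We may therefore assume that there is a single cluster, with $b=n\ge2$ and $\Delta_2,\cdots,\Delta_n>0$. We now place all solutions in standard form inside a connected symplectic manifold $Y$ that is closed in ${\cal O}$.

For types I and II take $h=(1,\cdots,1)$ and $h=(-1,1,\cdots,1)$ respectively. Let $Y$ consist of the $V\in{\cal O}$ that satisfy (\ref{comm}) and $\frac12{\rm tr}(HV)=\sum h_j\kappa_j$. Here $\Omega H$ is a complex structure, and the canonical transformations commuting with it form $U(n)$ or $U(1,n-1)$. A matrix $V\in Y$ is positive hermitian for this complex structure. Diagonalizing it simultaneously with ${\rm diag}(h)$, we see that an element of the group takes it to ${\rm diag}(\lambda)$, where $\lambda$ is a permutation of $\kappa$. The group preserves ${\rm tr}(HV)$, so $\lambda_1=\kappa_1$ for type II. Hence $Y$ is the orbit of $V^{(0)}$ under $U(n)$ or $U(1,n-1)$, which is a coadjoint orbit. The stabilizer is a product of unitary groups, one for each distinct value of $h_j\kappa_j$. So $\dim Y=n^2-Q$ for type I, and $\dim Y=n^2-1-Q'$ for type II.

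For type III let $Y$ consist of the $V\in{\cal O}$ whose diagonal blocks are multiples of the identity. Here ${\cal O}$ is a coadjoint orbit of $Sp(2n,R)$, of dimension $n(2n+1)-Q$. Write $V_{jj}=\gamma_j1+\alpha_j\sigma_3+\beta_j\sigma_1$. The functions $\alpha_j,\beta_j,\gamma_j$ generate the local group of mode $j$. The Poisson bracket $\{\alpha_j,\beta_j\}$ is a nonzero multiple of $\gamma_j>0$, and brackets between different modes vanish. The $2n$ constraints $\alpha_j=\beta_j=0$ thus have an invertible matrix of brackets. So $Y$ is a symplectic submanifold, of dimension $2n^2-n-Q$. It is connected, because congruence by $\bigoplus_j(V_{jj}/\sqrt{\det V_{jj}})^{-1/2}$ retracts ${\cal O}$ onto it.

In all three cases the local rotations act on $Y$, and up to constant factors their moment map $\mu$ is the list of local parameters. This map is proper, since it controls ${\rm tr}\,V$ and ${\cal O}$ is closed. We use the convexity theorem in the following form\,\cite{hilgert}: a proper moment map of a torus action on a connected symplectic manifold has connected fibres and is open onto its convex image. In particular ${\cal M}$ is connected.

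Next, $m$ lies in the relative interior of $\mu(Y)$. For type III all slacks are positive, so by the finite theorem $\mu(Y)$ contains a neighbourhood of $m$ in $R^n$. For types I and II, $\mu(Y)$ lies in the hyperplane $\sum h_jm'_j=\sum h_j\kappa_j$, and the other slacks are positive at $m$. For type II we have $m_1-m_2=\kappa_1-\kappa_2+\Delta_3$. This is positive if $n\ge3$, and is a nonnegative constant on the hyperplane if $n=2$, so the first entry stays largest near $m$. In both types, therefore, nearby points of the hyperplane are compatible with $\kappa$, and by (\ref{comm}) they are attained in $Y$. Thus $p=\dim\mu(Y)$ equals $n$ for type III and $n-1$ otherwise.

Pass to the quotient torus that acts effectively, which has dimension $p$. Take a point of $\mu^{-1}(m)$, with stabilizer $K$. The local normal form of a torus action\,\cite{guillemin} says that near this point
\[
\mu=m+\Big(\xi,\;\sum_{i=1}^l|\zeta_i|^2w_i\Big),\qquad \xi\in R^{\,p-\dim K},\quad\zeta\in C^l,
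\]
where the $w_i$ are the weights of $K$ on $C^l$ and $\dim Y=2(p-\dim K)+2l$. Locally ${\cal M}$ is $\{\zeta:\sum|\zeta_i|^2w_i=0\}/K$. Since $\mu$ is open and $m$ is interior, the nonnegative combinations of the $w_i$ fill the dual of the Lie algebra of $K$. The $w_i$ therefore obey a linear relation with all coefficients positive, and the solutions with all $\zeta_i\ne0$ are dense. These solutions form a manifold of dimension $2l-\dim K$, on which $K$ has finite stabilizers. Hence $\dim{\cal M}=2l-2\dim K=\dim Y-2p$, which is (\ref{dim}).

A connected semialgebraic set is a point iff its dimension is zero. For type I, $b^2-Q$ is twice the number of edges in the complete multipartite graph that joins modes with different $\kappa_j$. If $b\ge2$ this graph has at least two parts, since the dimension is nonnegative. It has exactly $b-1$ edges iff it is a star. For type II the dimension vanishes iff $Q'=(b-1)^2$. For type III it equals $b(b-3)+(b^2-Q)$. This is positive for $b\ge4$, and vanishes for $b=3$ iff $Q=9$. For $b=2$ the condition $\Delta_0>0$ forces $\kappa_1>\kappa_2$, and the dimension is zero. This proves the Proposition.

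{\em Proof of main theorem}: Clearly (c) implies (a). That (a) implies (b) needs proof only for $n=\infty$. Modes with local parameter $1$ are pure and factor out of the state. We discard them, and may assume that infinitely many modes remain.

The $j^{\rm th}$ diagonal block of the trace class operator $\Omega V\Omega^TV-1$ has trace
\[
2(m_j^2-1)+2\sum_{k\ne j}\det V_{jk}.
\]
These traces are absolutely summable. So are the numbers $\det V_{jk}$ with $j\ne k$, because $V-1$ is Hilbert-Schmidt. Hence $\sum(m_j-1)<\infty$, and the modes can be labelled so that $m$ is nonincreasing.

Let $V_N$ be the covariance matrix of the first $N$ modes, and $\kappa^{(N)}$ its global parameters. Since $V-1$ is compact, $V_N\oplus1\to V$ in norm. The operator $iV^{1/2}\Omega V^{1/2}$ is a compact perturbation of $i\Omega$, so $\kappa_j$ is its $j^{\rm th}$ max-min value (see Ref.\,\cite{john} for a related truncation argument). Max-min values are norm continuous, and therefore $\kappa^{(N)}_j\to\kappa_j$ for each $j$. The finite theorem gives
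\[
\sum_{j=k}^N(\kappa^{(N)}_j-1)\le\sum_{j\ge k}(m_j-1),\qquad
m_1+\sum_{j=2}^N(\kappa^{(N)}_j-1)\le\kappa^{(N)}_1+\sum_{j\ge2}(m_j-1).
\]
All terms are nonnegative, so Fatou's lemma yields (b).

It remains to show that (b) implies (c). We start from $V^{(0)}$. Stages 1 to 3 treat finite $n$, and Stage 4 treats $n=\infty$.

{\em Stage 1}: We prepare a thermal mode $a\in\{1,2\}$ whose value $x$ satisfies
\begin{equation}\label{hub}
m_a\le x\le m_a+\Delta_{a+1}.
\end{equation}
If $m_1\le\kappa_1$, take $a=1$ and $x=\kappa_1$. No gate is needed, and (\ref{hub}) follows from $\Delta_1\ge0$.

If $m_1>\kappa_1$, take $a=2$ and $x=\max(m_2,\;\kappa_2+m_1-\kappa_1)$. Now (\ref{hub}) follows from $\Delta_3\ge0$ and $\Delta_0\ge0$. Further, $0\le m_1-x\le\kappa_1-\kappa_2$ and $m_1+x\ge\kappa_1+\kappa_2$. By (\ref{two}), one gate makes modes $1$ and $2$ thermal with values $m_1$ and $x$. Mode $1$ is then finished.

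{\em Stage 2}: We use beam splitters to remove every surplus among the modes $j>a$. Call such a mode a {\em donor} if $\kappa_j>m_j$ and a {\em receiver} if $\kappa_j<m_j$, and give it an interval of length $|\kappa_j-m_j|$. Lay the donor intervals end to end from the origin, in order of decreasing label. Do the same, separately, with the receiver intervals. If the donors cover $[0,P]$, the receivers cover $[0,P+\Delta_{a+1}]$.

Join a donor $i$ to a receiver $j$ if their intervals overlap in a length $e_{ij}>0$. We shall transfer $e_{ij}$ along this edge, as in the north-west corner rule for transportation problems. The graph has three properties.

First, every edge has $i<j$, and so $m_i\ge m_j$. For if $j<i$, the interval of $j$ begins no earlier than the total length of the receivers with labels $\ge i$. Since $\Delta_i\ge0$, this is at least the total length of the donors with labels $\ge i$, which is where the interval of $i$ ends.

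Second, the graph is a forest. List the overlaps from left to right. Each begins at the left end of one of its two intervals, and that interval belongs to no earlier edge.

Third, the edges form two matchings and a family of disjoint stars. If neither interval of an edge contains the other, the overlap contains the right end of the donor and the left end of the receiver, or vice versa. Each of these two classes is a matching. If one interval contains the other, the contained interval has no other edge. Such edges form disjoint stars centred at the containing intervals, where we take the donor as centre if the two coincide.

Carry out the transfers of the two matchings in two layers. Before each transfer the donor has value at least $m_i+e_{ij}$ and the receiver has value at most $m_j\le m_i$, so the transfer is possible.

Then treat all stars in parallel. In each star apply part (i) of the Lemma, with a balanced splitting tree and with the centre as mode $0$. The targets are the values that the transfers along the star would produce. If the centre is a donor $i$, its target is $m_i$, and each leaf $j$ must rise to $m_j\le m_i$. If the centre is a receiver $j$, its target is at most $m_j$, and each leaf $i$ must fall to $m_i\ge m_j$. With the leaves ordered by target, these are the two cases of part (i). Replacing a star by a tree on the same modes leaves the graph a forest.

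This stage has depth at most $\lceil\log_2n\rceil+2$. At its end every mode $j>a$ is thermal with some value $y_j\le m_j$. Let $U$ be the set of these modes for which $\delta_j=m_j-y_j$ is positive, so that
\begin{equation}\label{def}
\sum_{j\in U}\delta_j=\Delta_{a+1}.
\end{equation}
The members of $U$ are the receivers whose intervals extend beyond $P$. At most one of them, say $j_*$, has met a gate.

{\em Stage 3}: If $U$ is empty, (\ref{hub}) and (\ref{def}) give $x=m_a$, and we are done. Otherwise the modes of $\{a\}\cup U$ are mutually uncorrelated, since no chain of earlier gates links two of them. By (\ref{hub}) and (\ref{def}) they meet the hypotheses of part (ii) of the Lemma, with $a$ as mode $0$ and with targets $m_j$. A squeezer on mode $a$ and any splitting tree therefore complete the construction.

If $a=2$, we absorb the squeezer into the gate of Stage 1. If $a=1$, we absorb it into the first beam splitter of the tree. Either way at most one gate is active. The gates of the three stages together form a forest, so there are at most $n-1$ of them.

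To control the depth, take a balanced tree on $\{a\}\cup U$ with $j_*$ omitted. If $j_*$ exists, add it to every set that contains $a$, and end with the split of $\{a,j_*\}$. Apart from this last gate, Stages 1 and 3 have depth at most $\lceil\log_2n\rceil+1$ and involve no mode touched in Stage 2. They can run alongside Stage 2, and the total depth is at most $\lceil\log_2n\rceil+3$.

{\em Stage 4}: Let $n=\infty$. We use the following form of the Schur-Horn theorem, due to Kaftal and Weiss\,\cite{kaftal} and, with a unitary matrix, to Gohberg and Markus\,\cite{gohberg}. Let $\xi,\eta$ be nonnegative, nonincreasing, summable sequences with equal sums, such that $\sum_{j\ge k}\xi_j\ge\sum_{j\ge k}\eta_j$ for all $k$. Then $\xi_j=\sum_kO_{jk}^2\eta_k$ for a real orthogonal operator $O$ on $\ell^2$. The second quantization of $O$ is a passive unitary on Fock space. It takes uncorrelated thermal modes with values $1+\eta_j$ to thermal modes with values $1+\xi_j$.

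In particular, suppose that the modes $j>N$ are untouched, and that an earlier mode is thermal with a value $v\ge\kappa_{N+1}$ such that $v-\Delta_{N+1}\ge m_{N+1}$. Then a passive transformation lowers this mode to $v-\Delta_{N+1}$ and brings every mode $j>N$ to $m_j$. We call this {\em feeding the tail} from that mode. There are three cases.

Suppose $\Delta_k=0$ for some $k\ge1$. The modes $j\ge k$ are then handled passively by the theorem just quoted. If $k\ge3$, the first $k-1$ modes form a finite problem with the same slacks, to which Stages 1 to 3 apply. If $k=2$, then $m_1=\kappa_1$ already.

Suppose $\Delta_0=0$. By (\ref{two}), one gate raises the first two values by $\Delta_2$ each, to $m_1$ and $m_2+\Delta_3$. We then feed the tail $j>2$ from mode $2$.

Finally, suppose all slacks are positive. Since $\Delta_k\to0$, there are arbitrarily large $N$ for which $\epsilon=\Delta_{N+1}$ is smaller than each of $\Delta_1,\cdots,\Delta_N$. Choose such an $N\ge2$ with $2\epsilon\le\Delta_0$, and also with $\epsilon\le\kappa_1-m_1$ if $m_1<\kappa_1$.

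If $m_1<\kappa_1$, first feed the tail $j>N$ from mode $1$. The first $N$ modes are still mutually uncorrelated, and their slacks are $\Delta_k-\epsilon>0$ for $2\le k\le N$. With these slacks, (\ref{hub}) holds for $a=1$ and $x=\kappa_1-\epsilon$. So Stages 2 and 3 finish the construction.

If $m_1\ge\kappa_1$, apply Stages 1 to 3 to the first $N$ modes, with the target $m_1$ replaced by $m_1+\epsilon$. The slacks of this problem are $\Delta_0-2\epsilon$, $\Delta_1$, and $\Delta_k-\epsilon$ for $2\le k\le N$, all nonnegative. Since $m_1+\epsilon>\kappa_1$, Stage 1 has $a=2$ and leaves mode $1$ thermal. Feeding the tail from mode $1$ then gives $m$. The theorem is proved.

{\em Optimality}: Let $n\ge3$, $\kappa=(1,1,\cdots)$ and $m=(3,2,2,1,\cdots)$. These satisfy (b). Passive transformations fix the vacuum, so a circuit with one single-mode squeezer merely distributes one squeezed vacuum. If mode $j$ receives a fraction $t_j$ of it, where $\sum t_j=1$, then
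\[
m_j^2-1=2t_j(1-t_j)(\cosh s-1).
\]
But $t_1(1-t_1)=\sum_{j\ge2}t_1t_j\le\sum_{j\ge2}t_j(1-t_j)$, which would give $8\le3+3$. So two squeezers are needed.

Next let $\kappa=(n+1,1,\cdots,1)$ and $m=(2,\cdots,2)$, which also satisfy (b). Let $S$ be the matrix of any circuit realizing these spectra. Append local transformations so that $V_{jj}=2\cdot1$; this does not change which blocks of $S$ vanish. With $\Pi$ the projector on mode $1$, we have $V=SS^T+nS\Pi S^T$. A symplectic $S$ obeys ${\rm tr}\,SS^T\ge2n$ and ${\rm tr}\,S\Pi S^T\ge2$. Since ${\rm tr}\,V=4n$, both are equalities, and the first gives $SS^T=1$. Then $nS_{j1}S_{j1}^T=1$, so the first input reaches every output. The number of modes it has reached grows by at most one with each gate, and at most doubles with each layer. So at least $n-1$ gates and $\lceil\log_2n\rceil$ layers are needed.

{\em Thermal marginals}: One more active gate makes Stage 3 explicit and leaves every mode thermal. For $r\in U$ put
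\[
D_r=\sum_{j\in U,\,j<r}\delta_j-\sum_{j\in U,\,j\ge r}\delta_j .
\]
This is negative for the smallest $r\in U$. Choose the largest $r\in U$ with $D_r\le x-m_a$. Then $D_r+2\delta_r\ge x-m_a$, by maximality or, if $r$ is the last element of $U$, by (\ref{hub}) and (\ref{def}). Set
\[
u=m_a+\sum_{j\in U,\,j<r}\delta_j,\qquad v=y_r+\sum_{j\in U,\,j\ge r}\delta_j .
\]
We have $u+v\ge x+y_r$ and $x-y_r-2\delta_r\le u-v\le x-y_r$. Since $\delta_r\le x-y_r$, condition (\ref{two}) holds, and one gate takes the modes $a,r$ from $(x,y_r)$ to $(u,v)$. Part (i) of the Lemma then finishes $\{a\}\cup\{j\in U:j<r\}$ and $\{j\in U:j\ge r\}$ separately. For finite $n$ this circuit has at most $n-1$ gates, at most two of them active, and depth $O(\log n)$.

We close with the example of Ref.\,\cite{ivan}, which in our order reads $\kappa=(18,12,5,4,3,2,1)$ and $m=(12,11,10,9,8,7,6)$. Two active gates are used there. Since $m_1\le\kappa_1$, our Stages 2 and 3 need only one single-mode squeezer and six beam splitters. The thermal version has $r=6$ and $(u,v)=(27,11)$, and runs in three layers:
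\begin{eqnarray*}
(18,12,5,4,3,2,1)&\to&(27,11,5,4,3,11,2)\\
&\to&(17,11,5,14,3,7,6)\\
&\to&(12,11,10,9,8,7,6).
\end{eqnarray*}
The first layer has a two-mode squeezer on $(1,6)$ and a beam splitter on $(2,7)$. The second has beam splitters on $(1,4)$ and $(6,7)$, and the third on $(1,3)$ and $(4,5)$. The slacks $\Delta_0,\cdots,\Delta_7$ are positive and the $\kappa_j$ are distinct. By the Proposition, the states with these spectra form a connected family of dimension $70$ modulo local canonical transformations.

\begin{thebibliography}{99}
\bibitem{higuchi} A. Higuchi, A. Sudbery, and J. Szulc, Phys. Rev. Lett. {\bf 90}, 107902 (2003).
\bibitem{klyachko} A. Klyachko, arXiv:quant-ph/0409113.
\bibitem{eisert} J. Eisert, T. Tyc, T. Rudolph, and B. C. Sanders, Commun. Math. Phys. {\bf 280}, 263 (2008).
\bibitem{hiroshima} T. Hiroshima, Phys. Rev. A {\bf 73}, 012330 (2006).
\bibitem{adesso} G. Adesso, A. Serafini, and F. Illuminati, Phys. Rev. A {\bf 73}, 032345 (2006).
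\bibitem{ivan} J. Solomon Ivan and R. Simon, arXiv:0812.2805.
\bibitem{bhatia} R. Bhatia and T. Jain, Linear Algebra Appl. {\bf 599}, 133 (2020).
\bibitem{mishra} H. K. Mishra, arXiv:2309.04562; S. Huang and H. K. Mishra, arXiv:2404.05795.
\bibitem{bhat} B. V. R. Bhat, T. C. John, and R. Srinivasan, Rev. Math. Phys. {\bf 31}, 1950030 (2019); arXiv:1804.05049.
\bibitem{braunstein} S. L. Braunstein, Phys. Rev. A {\bf 71}, 055801 (2005).
\bibitem{bownik} M. Bownik and J. Jasper, arXiv:2612.05837.
\bibitem{nash} J. Nash, Ann. Math. {\bf 54}, 286 (1951).
\bibitem{chan} N. N. Chan and K.-H. Li, J. Math. Anal. Appl. {\bf 91}, 562 (1983).
\bibitem{serafini} A. Serafini and G. Adesso, J. Phys. A {\bf 40}, 8041 (2007).
\bibitem{hilgert} J. Hilgert, K.-H. Neeb, and W. Plank, Compositio Math. {\bf 94}, 129 (1994); see also C. Bjorndahl and Y. Karshon, Canad. J. Math. {\bf 62}, 975 (2010).
\bibitem{guillemin} V. Guillemin and S. Sternberg, {\em Symplectic Techniques in Physics} (Cambridge University Press, 1984).
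\bibitem{john} T. C. John, V. B. Kiran Kumar, and A. Tonny, arXiv:2212.03900.
\bibitem{kaftal} V. Kaftal and G. Weiss, J. Funct. Anal. {\bf 259}, 3115 (2010); Theorem 3.9 of arXiv:0710.5566.
\bibitem{gohberg} I. C. Gohberg and A. S. Markus, Mat. Sb. {\bf 64}, 481 (1964).
\end{thebibliography}

\end{document}
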